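\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sech}{sech}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^2}

\title[A short proof of the sharp multiplicity bound]{A short proof of the sharp multiplicity bound for Dirichlet, Neumann, and Robin eigenvalues on plane domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Chen, Long and Zhang showed that for $k\ge2$ the maximal multiplicity of the $k$th Dirichlet, Neumann or Robin eigenvalue of a bounded connected plane domain is $\max\{k,3\}$. We give a simpler, self-contained proof of the full theorem. We keep their count of the maxima of stream functions and their descent. One cup product argument then gives the bound for all $k$, without any theorem on nodal sets. The extremal domains come from an explicit recurrence on a cylindrical grid, without the theory of electrical networks.
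\end{abstract}
\maketitle

\section{Introduction}

\subsection{Main results}
Fix $(\alpha,\beta)\in\R^2\setminus\{(0,0)\}$. Call a bounded connected open set $\Omega\subset\R^2$ \emph{admissible} if $\alpha=0$ or $\partial\Omega$ is Lipschitz. Let $H_\Omega^{(\alpha,\beta)}$ be the operator of the form
\[
\int_\Omega|\nabla f|^2\ \text{ on }H^1_0(\Omega)\quad(\alpha=0),\qquad
\int_\Omega|\nabla f|^2+\frac\beta\alpha\int_{\partial\Omega}f^2\ \text{ on }H^1(\Omega)\quad(\alpha\ne0).
\]
This is $-\Delta$ with the condition $\alpha\partial_\nu f+\beta f=0$. Its eigenvalues are $\lambda_1<\lambda_2\le\cdots$, and $m_k(\Omega)$ denotes the multiplicity of $\lambda_k$.

The classical estimates for $m_k$ come from nodal sets. On the sphere, Cheng \cite{Cheng} obtained $m_2\le3$. Nadirashvili \cite{Na} obtained $m_k\le2k-1$ on the sphere and on smooth plane domains. For the sphere and $k\ge3$, this was lowered to $2k-3$ by M. Hoffmann-Ostenhof, T. Hoffmann-Ostenhof and Nadirashvili \cite{HHN}. In the plane, B\'erard and Helffer proved the following.

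\medskip
\noindent{\bf Theorem A.} \cite[Theorem 1.1]{BH} \emph{If $\Omega$ is smooth and $k\ge3$, then $m_k(\Omega)\le2k-2$. If $\Omega$ is also simply connected, then $m_k(\Omega)\le2k-3$.}
\medskip

Chen, Long and Zhang reached $m_k\le k$ for the Dirichlet problem on convex domains in \cite{CLZ0}, and settled the general problem in \cite{CLZ}. Their later paper \cite{CLZ2} treats the second Dirichlet eigenvalue of simply connected domains. Our purpose is to give a simpler proof of the main theorem of \cite{CLZ}.

\begin{theorem}[Chen--Long--Zhang]\label{thm:main}
For every $(\alpha,\beta)\ne(0,0)$ and $k\ge2$,
\[
\max_{\Omega\ \mathrm{admissible}}m_k(\Omega)=\max\{k,3\}.
\]
Some domain with smooth boundary and $\lambda_{k-1}<\lambda_k$ attains the maximum. For $\alpha=0$, it can be taken to be a disk with finitely many circular holes.
\end{theorem}

\subsection{Ideas of the proofs}
A self-adjoint operator or quadratic form has \emph{type} $(p,m)$ if its negative index is $p$ and its kernel has dimension $m$. As in \cite{CLZ}, the upper bound is reduced to a statement on the round sphere.

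\begin{theorem}\label{thm:sphere}
If $V\in C^\infty(\Sp;\R)$ and $-\Delta+V$ has type $(p,m)$, then $m\le\max\{p,2\}+1$.
\end{theorem}

The overall plan belongs to \cite{CLZ}. So do the two ideas of Sections \ref{sec:stream} and \ref{sec:descent}: global maxima of stream functions produce negative eigenvalues, and a degenerate global maximum allows one to lower $p$. We use no result of \cite{CLZ,CLZ0,CLZ2} without proving it. The simplifications are as follows.

Section \ref{sec:transfer} passes from a domain to the sphere without changing the type. We keep the observation of \cite{CLZ} that a certain second variation has infinite index. From it we write down an outward pointing vector field and apply Brouwer's theorem directly. This removes the search for a transversal operator and the results on regular zeros of quadratic maps \cite{AS} on which that search rests. The positive eigenspaces of a family of quadratic forms, which we use here, are a familiar tool; see \cite{AL}. We also compare resolvents only on $L^2(\Omega)$, so the approximation needs no information on the ground state.

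In Section \ref{sec:stream}, one matrix identity gives the double Moutard transformation \cite{TT} together with its effect on all stream functions. Matrix forms of this transformation are known in integrable systems \cite{AN,Do}.

Section \ref{sec:upper} contains the main new step. At a nondegenerate maximum $y$ of the stream function of a plane of eigenfunctions, that plane is identified with $T_y^*\Sp$. Two distinct maxima can be deformed to antipodal points, and this kills the Euler class of the tautological bundle. A Lusternik--Schnirelmann covering then gives Theorem \ref{thm:sphere}, including the exceptional case $p=1$. The weighted configurations involved are akin to the barycenter spaces of \cite{KK}. This argument replaces the concentrating measures, Vandermonde integrals and Stokes identity of \cite{CLZ}. It also replaces the theorems of \cite{Na,HHN}, which are needed there for $p\le2$.

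Section \ref{sec:graph} specializes the primal--dual quadratic form of \cite{CLZ} to a cylindrical grid. The kernel is then given by a recurrence, and transversality becomes a triangularity statement. The theory of response matrices \cite{CM} is not needed.

Section \ref{sec:domain} realizes the graph by rooms and tubes, following Colin de Verdi\`ere \cite{CdV}. Fixed rooms and straight tubes suffice. The Dirichlet example is obtained from the Neumann one by Section \ref{sec:transfer} and the perforation method of Cioranescu and Murat \cite{CiM}, so the graph is realized only once.

\section{Passage from plane domains to the sphere}\label{sec:transfer}

Functions are real, and resolvents on subdomains are extended by zero. We use strong unique continuation \cite{Ar}: if $V$ is smooth on a connected open set, a nonzero solution of $\Delta f=Vf$ vanishes to finite order at each point. In conformal coordinates, its leading Taylor term is a harmonic polynomial.

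Norm convergence will be proved by the following test for compact $K$:
\begin{equation}\label{eq:test}
\text{if }K_jg_j\to Kg\text{ whenever }g_j\rightharpoonup g,\text{ then }\|K_j-K\|\to0.
\end{equation}
To verify it, take unit vectors nearly realizing $\|K_j-K\|$ and pass to a weakly convergent subsequence.

Let $K$ be compact and self-adjoint, let $\kappa>0$, and let $\kappa^{-1}-K$ have type $(p,m)$ with $m\ge1$. Denote its kernel by $E$, the orthogonal projection onto $E$ by $P$, and the distance from $\kappa^{-1}$ to the rest of the spectrum of $K$ by $\gamma$. For compact self-adjoint $K'$ with $\|K'-K\|<\gamma$, put $T=\kappa^{-1}-K'$. The block $P^\perp TP^\perp$ is invertible on $E^\perp$ and has $p$ negative eigenvalues. Hence the Schur complement
\[
F(K')=PTP-PTP^\perp(P^\perp TP^\perp)^{-1}P^\perp TP\in\Sym(E)
\]
is continuous in $K'$, and $T$ has type $(p,m)$ when $F(K')=0$.

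Let $\mathcal B$ be the closed unit ball of $\Sym(E)$ for the trace inner product. A norm-continuous family $(K_A)_{A\in\mathcal B}$ of such operators $K'$ is \emph{stable} if
\[
\tr\bigl(AF(K_A)\bigr)>0\qquad\text{for }|A|=1.
\]
This is a version of the weak Arnold hypothesis of \cite{CdVA}.

\begin{lemma}\label{lem:brouwer}
A norm-continuous family of compact self-adjoint operators that is uniformly close enough to a stable family is stable. In a stable family, some $\kappa^{-1}-K_A$ has type $(p,m)$.
\end{lemma}

\begin{proof}
The first claim follows from compactness of $\mathcal B$. If $F(K_A)$ never vanished, the map $A\mapsto-F(K_A)/|F(K_A)|$ would have a fixed point by Brouwer's theorem. This contradicts stability.
\end{proof}

Suppose that $K=(H+\kappa)^{-1}$, so that $E=\ker H$. For small bounded symmetric $\eta$,
\[
K^\eta:=(H+\eta+\kappa)^{-1}=K-K\eta K+K\eta K\eta K+O(\|\eta\|^3).
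\]
We have $KP=\kappa^{-1}P$, and $K+K^2(\kappa^{-1}-K)^{-1}=H^{-1}$ on $E^\perp$. Therefore
\begin{equation}\label{eq:expansion}
\kappa^2F(K^\eta)=P\eta P-P\eta R\eta P+O(\|\eta\|^3),\qquad R=(H+\kappa P)^{-1}.
\end{equation}
As $\eta$ ranges over potentials, the linear term need not fill $\Sym(E)$; see \cite{CdVA,GK}. The quadratic term makes up for this.

\begin{lemma}\label{lem:stable}
Let $\Omega$ be a bounded connected open set in $\R^2$, or let $\Omega=\Sp$. Let $H$ be self-adjoint on $L^2(\Omega)$, with compact resolvent, $\ker H\ne0$ and $H+\kappa>0$. Suppose that, off a finite set, $H$ acts as $-\Delta+V$ with $V$ smooth. Let $D\Subset\Omega$ be a conformal coordinate disk avoiding that set.

Then $(K^{\eta_A})$ is stable for some continuous map $A\mapsto\eta_A$ from $\mathcal B$ to a finite-dimensional subspace of $C_c^\infty(D)$. Moreover, $\sup_A\|\eta_A\|_\infty$ can be made arbitrarily small.
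\end{lemma}

\begin{proof}
Define $L:C_c^\infty(D)\to\Sym(E)$ by $L\eta=P\eta P$, and put $\mathcal C=(\ran L)^\perp$. For $A\in\mathcal C$, set $q_A(\eta)=-\tr(AP\eta R\eta P)$.

\textbf{Step 1: $q_A$ has infinite positive index if $A\ne0$.}
Take an orthonormal basis $(\phi_i)$ of $E$ and put $b(x,y)=\sum A_{ij}\phi_i(x)\phi_j(y)$. The form $q_A$ has Schwartz kernel $-b(x,y)R(x,y)$. Since $A\in\mathcal C$, we have $b(x,x)=0$ on $D$. By unique continuation the $\phi_i$ are independent on $D$, so $b\not\equiv0$ on $D\times D$.

Let $n\ge1$ be the least vanishing order of the solution $b(x,\cdot)$ at $x$, over $x\in D$. It is finite, and
\[
b(x,x+z)=Y_x(z)+O(|z|^{n+1}),
\]
where $Y_x$ is a homogeneous harmonic polynomial of degree $n$, nonzero for some $x$. The symmetry of $b$ gives $Y_x(z)=Y_x(-z)$, so $n$ is even.

On $D$, the operator $R$ differs from a parametrix of $-\Delta+V$ by a smooth kernel. Indeed, the elliptic operator $H_x+H_y$ sends the difference of the kernels to a smooth function. Thus $R$ is pseudodifferential on $D$, with principal symbol $\rho(x)|\xi|^{-2}$ and $\rho>0$. By the symbol calculus \cite[\S18.1]{Ho}, the kernel $bR$ defines an operator of order $-n-2$ with principal symbol
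\[
\rho(x)\,Y_x(-i\partial_\xi)|\xi|^{-2}=(-1)^{n/2}2^nn!\,\rho(x)\,Y_x(\xi)|\xi|^{-2n-2}.
\]
A nonzero $Y_x$ changes sign, so this symbol is negative at some $(x_0,\xi)$.

Let $\eta_N=\chi(x)\cos(N\xi\cdot x)$, with $\chi$ a cutoff supported near $x_0$. As $N\to\infty$, we get $q_A(\eta_N)\ge cN^{-n-2}$ with $c>0$. On the other hand, $q_A(\eta_N,\eta)=O(N^{-\infty})$ for each fixed $\eta\in C_c^\infty(D)$. So every finite-dimensional positive definite subspace can be enlarged by some $\eta_N$.

\textbf{Step 2: a continuous positive direction.}
Let $r=\dim\mathcal C$. The space $\ker L$ has finite codimension and the unit sphere of $\mathcal C$ is compact. By Step 1, there is a finite-dimensional $Z\subset\ker L$ on which each $q_A$ with $A\ne0$ has at least $r$ positive eigenvalues. Let $T_A$ be the positive part of the symmetric operator representing $q_A|_Z$. It is continuous in $A\in\mathcal C$.

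Near a given unit $A$, consider the spectral subspaces of the forms $q_{A'}|_Z$ below a fixed small positive threshold. They contain $\ker T_{A'}$, and they form a smooth bundle of rank at most $\dim Z-r$ over an open subset of the $(r-1)$-sphere. Hence the union of all $\ker T_A$ with $A\ne0$ has measure zero in $Z$. For $\zeta$ outside this union,
\[
q_A(T_A\zeta)=\langle T_A^3\zeta,\zeta\rangle>0\qquad(0\ne A\in\mathcal C).
\]
If $r=0$, take $\zeta=0$.

\textbf{Step 3: the family.}
Write $A\in\mathcal B$ as $A_0+A_1$, with $A_0\in\mathcal C$ and $A_1\in\ran L$. Put $\eta'=T_{A_0}\zeta$. Using a linear right inverse of $L$ on $\ran L$, choose $\eta''$ so that $L\eta''-P\eta'R\eta'P$ has component $A_1$ in $\ran L$. For $\eta_A=\varepsilon\eta'+\varepsilon^2\eta''$, formula \eqref{eq:expansion} gives
\[
\kappa^2\tr\bigl(AF(K^{\eta_A})\bigr)=\varepsilon^2\bigl(|A_1|^2+q_{A_0}(T_{A_0}\zeta)\bigr)+O(\varepsilon^3).
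\]
For small $\varepsilon$, this is positive on $|A|=1$.
\end{proof}

\begin{proposition}\label{prop:transfer}
Let $H$ have type $(p,m)$ with $m\ge1$, and suppose that one of the following holds.
\begin{enumerate}
\item $H=H_\Omega^{(\alpha,\beta)}-\lambda$, with $\Omega$ admissible.
\item $H=-\Delta+V$ on $\Omega=\Sp$, with $V\in L^{3/2}$ smooth off a finite set.
\end{enumerate}
Then some Schr\"odinger operator on $\Sp$ with smooth potential has type $(p,m)$. In case \textup{(1)}, so does some Dirichlet Schr\"odinger operator on any given disk $\mathbb B\supset\overline\Omega$, with potential in $C^\infty(\overline{\mathbb B})$.
\end{proposition}

\begin{proof}
Embed $\R^2$ conformally in $\Sp$, and let $\mathcal X$ be $H^1(\Sp)$ or $H_0^1(\mathbb B)$. Fix a large $\kappa$ and put $K=(H+\kappa)^{-1}$. Consider the forms
\[
q(f)=\int\bigl(a|\nabla f|^2+Wf^2\bigr),\qquad a,W\in C^\infty(\Sp),\quad a>0,
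\]
for which $q+\kappa\|\cdot\|^2_{L^2(\Omega)}$ is coercive on $\mathcal X$. The substitution $f=h/\sqrt a$ turns $q$ into the form of a smooth Schr\"odinger operator. It therefore suffices to find one $q$ of type $(p,m)$.

Use the coercive form as the inner product of $\mathcal X$. Let $\iota:\mathcal X\to L^2(\Omega)$ be restriction, and set $K_q=\iota\iota^*$. Thus $K_qg=f|_\Omega$, where
\begin{equation}\label{eq:weak}
q(f,\varphi)+\kappa\int_\Omega f\varphi=\int_\Omega g\varphi\qquad(\varphi\in\mathcal X).
\end{equation}
Since $q$ is represented by $1-\kappa\iota^*\iota$, it has the type of $\kappa^{-1}-K_q$.

We claim that $K$ is a norm limit of operators $K_q$. Granting this, take $\eta_A$ from Lemma \ref{lem:stable} with $\|\eta_A\|_\infty\|K\|<1/2$. Then
\[
K_{q+\eta_A}=(1+K_q\eta_A)^{-1}K_q\longrightarrow K^{\eta_A}
\]
uniformly on $\mathcal B$, and Lemma \ref{lem:brouwer} finishes the proof.

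In case (2), the claim follows by approximating $V$ in $L^{3/2}$, because $H^1\subset L^6$. In case (1), we take two successive limits and use \eqref{eq:test} with Rellich's theorem.

\textbf{The case $\alpha=0$.}
Exhaust $\Omega$ by smooth open sets $\Omega'\Subset\Omega$. Their Dirichlet resolvents $(-\Delta_{\Omega'}-\lambda+\kappa)^{-1}$ tend to $K$. Indeed, the solutions are bounded in $H^1_0(\Omega)$, and each test function in $C_c^\infty(\Omega)$ is eventually allowed.

Fix $\Omega'$. Take a smooth $\psi\ge0$ with zero set $\overline{\Omega'}$, and $\chi\in C_c^\infty(\Omega;[0,1])$ equal to $1$ on $\Omega'$. Let $q_j$ have $a=1$ and $W=j\psi-\lambda\chi$, with the last term integrated against plane measure. For bounded data, the solutions $f_j$ of \eqref{eq:weak} are bounded in $\mathcal X$ and satisfy $\int\psi f_j^2=O(1/j)$. Their weak limits lie in $H_0^1(\Omega')$ and solve the Dirichlet problem there. So $K_{q_j}$ tends to the resolvent on $\Omega'$.

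\textbf{The case $\alpha\ne0$.}
The form of $H$ is $\int_\Omega|\nabla f|^2+\Lambda(f^2)$, where
\[
\Lambda(h)=\frac\beta\alpha\int_{\partial\Omega}h-\lambda\int_\Omega h
\]
is bounded on $W^{1,3/2}(\Omega)$. By reflexivity and the Hahn--Banach theorem, $C_c^\infty(\Omega)$ is dense in the dual of this space. Also $\|f^2\|_{W^{1,3/2}}\le C\|f\|_{H^1}^2$. Up to an arbitrarily small change of $K$, we may therefore replace $\Lambda(f^2)$ by $\int Wf^2$ with $W\in C_c^\infty(\Omega)$.

Let $q_j$ have this $W$ and $a_j=e^{-j\psi}$, where $\psi\ge0$ is smooth with zero set $\overline\Omega$. For bounded data, the solutions $f_j$ have bounded energy, and so they are bounded in $H^1(\Omega)$. The exterior part of \eqref{eq:weak} satisfies
\[
\Bigl|\int_{\Omega^c}a_j\nabla f_j\cdot\nabla\varphi\Bigr|\le C\Bigl(\int_{\Omega^c}a_j|\nabla\varphi|^2\Bigr)^{1/2}\longrightarrow0.
\]
Every element of $H^1(\Omega)$ extends to some $\varphi\in\mathcal X$. Hence the weak limits solve the problem on $\Omega$, and the claim follows.
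\end{proof}

\section{Stream functions and the Moutard transformation}\label{sec:stream}

In Sections \ref{sec:stream}--\ref{sec:upper}, $H=-\Delta+V$ is a smooth operator of type $(p,m)$ on $\Sp$, and $E=\ker H$. For $f,g\in E$, the form $*(f\,dg-g\,df)$ is closed. After fixing a base point $x_*$, define the \emph{stream function} by
\[
dS(f,g)=*(f\,dg-g\,df),\qquad S(f,g)(x_*)=0.
\]
It is bilinear and skew in $(f,g)$. Our convention is $*dx_1=dx_2$ in oriented conformal coordinates.

\begin{lemma}\label{lem:max}
Let $u,v\in E$ be independent, and let $y$ be a local maximum of $s=S(u,v)$. In conformal polar coordinates at $y$, there are an integer $d=d_y\ge1$ and $c>0$ with
\[
u,v=O(r^d),\qquad s=s(y)-cr^{2d}+O(r^{2d+1}).
\]
The maximum is nondegenerate exactly when $d=1$. In that case $du(y),dv(y)$ is a positive basis of $T_y^*\Sp$.
\end{lemma}

\begin{proof}
Subtracting a multiple of $u$ from $v$ changes neither $s$ nor $du\wedge dv$. So we may assume that the leading harmonic terms $r^dA(\theta)$ and $r^{d'}B(\theta)$ of $u$ and $v$ are independent, where $d,d'\ge0$. Then $w=AB'-BA'\not\equiv0$ and
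\[
\partial_rs=-\frac{u\,\partial_\theta v-v\,\partial_\theta u}{r}=-r^{d+d'-1}w(\theta)+O(r^{d+d'}).
\]
At a maximum we must have $w\ge0$. If $d\ne d'$, then $w$ has mean zero, which is impossible. Thus $d=d'\ge1$ and $w$ is a positive constant. For $d=1$, this constant is the Jacobian of $(u,v)$ at $y$.
\end{proof}

\begin{lemma}\label{lem:moutard}
Let $a,b\in E$ be independent, and let $t\in\R$ satisfy $\tau:=1-tS(a,b)>0$ on $\Sp$. Then $H_t=H-2\Delta\log\tau$ has type $(p,m)$. Its kernel consists of the functions
\begin{equation}\label{eq:ft}
f_t=f+\frac t\tau\bigl(S(f,b)a-S(f,a)b\bigr),\qquad f\in E,
\end{equation}
and
\begin{equation}\label{eq:St}
S(f_t,g_t)=S(f,g)+\frac t\tau\bigl(S(f,a)S(g,b)-S(f,b)S(g,a)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Let the column $\Phi$ list a basis of $E$ beginning with $a,b$. Let $S$ be the skew matrix of its stream functions, so that $dS=*(\Phi\,d\Phi^T-d\Phi\,\Phi^T)$. Put $B=t(e_1e_2^T-e_2e_1^T)$. Then $BSB=(\tau-1)B$, and hence
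\[
N:=(I+SB)^{-1}=I-\tau^{-1}SB,\qquad BN=\tau^{-1}B.
\]
The entries of $\Phi_t=N\Phi$ and $S_t=NS$ are the right-hand sides of \eqref{eq:ft} and \eqref{eq:St}. From $dN=-N\,dS\,BN$ and $\Phi^TB\Phi=0$, we obtain
\[
dS_t=N\,dS\,N^T,\qquad d\Phi_t=N(d\Phi-\Phi\,\vartheta),
\]
where $\vartheta=\tau^{-1}(*d\Phi^T)B\Phi$ is a scalar one-form. It cancels on antisymmetrizing, and so
\begin{equation}\label{eq:matrix}
dS_t=*(\Phi_t\,d\Phi_t^T-d\Phi_t\,\Phi_t^T).
\end{equation}
This proves \eqref{eq:St}. Applying $d$ to \eqref{eq:matrix} gives $a_t\Delta f_t=f_t\Delta a_t$.

The definition of $S(a,b)$ gives $a\Delta\tau=2\nabla a\cdot\nabla\tau$. Therefore $a_t=a/\tau$ satisfies
\[
\Delta a_t=\Bigl(V-\frac{2\Delta\tau}{\tau}+\frac{2|\nabla\tau|^2}{\tau^2}\Bigr)a_t=(V-2\Delta\log\tau)a_t.
\]
Since $a_t\ne0$ on a dense set, $H_tf_t=0$ for all $f\in E$.

If $c^T\Phi_t=0$ for a constant vector $c$, then $c^TS_t=0$ by \eqref{eq:matrix}. As $N=I-S_tB$, it follows that $c^T\Phi=0$, so $c=0$. Thus the transformation cannot decrease the nullity. Applied to $H_t$ with the data $(a_t,b_t,-t)$, it returns $H$, because $1+tS(a_t,b_t)=1/\tau$. So the nullity is preserved. This holds for every parameter between $0$ and $t$, and continuity of the eigenvalues shows that $p$ is preserved too.
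\end{proof}

Now fix independent $u,v\in E$, and let $X$ be the set of global maxima of $s=S(u,v)$. It is finite by Lemma \ref{lem:max}. Choose $x_*\in X$, so that $s\le0$ and $X=\{s=0\}$. Define the real linear map
\[
\Sigma:E\to\mathbb C^{X\setminus\{x_*\}},\qquad \Sigma f=\bigl(S(u,f)+iS(v,f)\bigr)\big|_{X\setminus\{x_*\}}.
\]

\begin{lemma}\label{lem:limit}
The function $\widehat V=V-2\Delta\log|s|$, defined off $X$, belongs to $L^{3/2}(\Sp)$. The type $(\widehat p,\widehat m)$ of $\widehat H=-\Delta+\widehat V$ satisfies
\begin{equation}\label{eq:count}
\widehat p\le p-\sum_{y\in X}(2d_y-1),\qquad \widehat m\ge m-2-\rank\Sigma.
\end{equation}
In particular, $1\le|X|\le p$.
\end{lemma}

\begin{proof}
Near $y\in X$, Taylor's formula gives $-s=cr^{2d}(1+h)$ with $\nabla^jh=O(r^{1-j})$ for $j\le2$. Since $\log r$ is harmonic, $\widehat V=O(1/r)$, so $\widehat V\in L^{3/2}$. Apply Lemma \ref{lem:moutard} with $(a,b)=(u,v)$ and let $t\to+\infty$. The potential of $H_t$ tends to $\widehat V$ locally uniformly off $X$.

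\textbf{The index.}
Dilate the coordinate at $y$ by $(ct)^{1/(2d)}$. Then $\tau\to1+r^{2d}$ in $C^2_{\rm loc}(\R^2)$. With $x=\log r$, the form of $H_t$ tends, on test functions on the cylinder, to that of
\[
-\partial_x^2-\partial_\theta^2-2d^2\sech^2(dx).
\]
The functions $\sech(dx)\cos j\theta$ and $\sech(dx)\sin j\theta$ have eigenvalue $j^2-d^2$. Those with $0\le j<d$ span a negative definite space of dimension $2d-1$, which stays negative definite after a wide cutoff in $x$. So for large $t$, the form of $H_t$ is negative definite on a space of dimension $2d_y-1$ supported arbitrarily near $y$.

Points have zero capacity. Hence $\widehat H$ is negative definite on a $\widehat p$-dimensional subspace of $C_c^\infty(\Sp\setminus X)$, and so is $H_t$ for large $t$. All these spaces have disjoint supports, and $H_t$ has index $p$. This proves the first inequality.

\textbf{The kernel.}
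Off $X$, the function $f_t$ converges smoothly to
\[
\widehat f=f-\frac{S(f,v)u-S(f,u)v}{s},
\]
so $\Delta\widehat f=\widehat V\widehat f$ there. Suppose that $\Sigma f=0$. Then $S(f,u)$ and $S(f,v)$ vanish at each $y\in X$ and have gradient $O(r^{d_y-1})$. They are therefore $O(r^{d_y})$, and $\widehat f$ is bounded. Near $y$, subtract from $\widehat f$ a $W^{2,3/2}$ solution of $\Delta h=\widehat V\widehat f$. The difference is bounded and harmonic off $y$, so its singularity is removable. Thus $\widehat f\in\ker\widehat H$.

For $g=u$ or $v$, formula \eqref{eq:St} gives $S(f_t,tg_t)=tS(f,g)/\tau\to-S(f,g)/s$, while $tg_t\to-g/s$. If $\widehat f=0$, it follows that $S(f,u)/s$ and $S(f,v)/s$ are constant on the connected set $\Sp\setminus X$. Then $f\in\operatorname{span}\{u,v\}$. This proves the second inequality.
\end{proof}

\section{Descent at a degenerate maximum}\label{sec:descent}

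\begin{proposition}\label{prop:descent}
Suppose that $m\ge p+2$ and that the stream function of some independent pair has a degenerate global maximum. Then some smooth Schr\"odinger operator on $\Sp$ has type $(\widehat p,\widehat m)$ with $\widehat p<p$ and $\widehat m\ge\widehat p+3$.
\end{proposition}

\begin{proof}
Among all smooth operators of type $(p,m)$ and all pairs $u,v$ with this property, choose one with $|X|$ least. Take the base point $x_*\in X$ to be degenerate.

We claim that $\rank\Sigma\le|X|-1$. Otherwise the real subspaces $\Sigma E$ and $i\Sigma E$ of $\mathbb C^{|X|-1}$ meet nontrivially. Then $\Sigma b=i\Sigma a\ne0$ for some $a,b\in E$, which are necessarily independent. Apply Lemma \ref{lem:moutard} to $a,b$ with small $t<0$. It gives
\[
S(u_t,v_t)=s+\frac t\tau J,\qquad J=S(u,a)S(v,b)-S(u,b)S(v,a).
\]
On $X$ we have $J=S(u,a)^2+S(v,a)^2$. So $X'=X\cap\{J=0\}$ is a proper subset of $X$ containing $x_*$.

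At $y\in X'$, all four factors in $J$ vanish, and as above they are $O(r^{d_y})$. Hence $S(u_t,v_t)$ is comparable to $-r^{2d_y}$ on a fixed neighborhood of $y$. Near $X\setminus X'$ it is negative because $tJ<0$. Away from $X$ it is negative because $t$ is small. Thus its set of global maxima is $X'$, and $x_*$ is still degenerate. This contradicts minimality and proves the claim.

Since $d_{x_*}\ge2$, the inequalities \eqref{eq:count} now give
\[
\widehat p\le p-|X|-2,\qquad \widehat m\ge m-|X|-1\ge\widehat p+3.
\]
Proposition \ref{prop:transfer}(2) replaces $\widehat H$ by a smooth operator of the same type.
\end{proof}

\section{The upper bound by a cup product}\label{sec:upper}

Cohomology has rational coefficients. We use two standard facts \cite[\S\S3.2, 3.G]{Ha}. Pullback to a finite covering space is injective. If classes $\xi_i$ restrict to zero on open sets $U_i$, then their product restricts to zero on $\bigcup U_i$.

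\begin{proposition}\label{prop:cup}
Suppose that for all independent $u,v\in E$, every global maximum of $S(u,v)$ is nondegenerate. Then $m\le\max\{p,2\}+1$.
\end{proposition}

\begin{proof}
We may assume $m\ge4$. Let $G$ be the manifold of oriented planes $\Pi\subset E$, and let $e\in H^2(G)$ be the Euler class of its tautological bundle. For a positive orthonormal basis $u,v$ of $\Pi$, the function $s_\Pi=S(u,v)$ depends only on $\Pi$. The map $\Pi\mapsto[u+iv]$ identifies $G$ with a smooth quadric in $\mathbb{CP}^{m-1}$, and $\pm e$ with the hyperplane class. Hence $e^{m-2}\ne0$, and it suffices to prove
\begin{equation}\label{eq:nil}
e^{\max\{p,2\}}=0.
\end{equation}

\textbf{Step 1: weights.}
Call a critical point $y$ of $s_\Pi$ \emph{high} if $s_\Pi(y)\ge\max s_\Pi-\delta$. For small $\delta>0$, every $s_\Pi$ has at most $p$ high points, and all are nondegenerate local maxima. Indeed, if $\Pi_j\to\Pi$ and $\delta_j\to0$, the high points of $s_{\Pi_j}$ approach the global maxima of $s_\Pi$. There are at most $p$ of these by Lemma \ref{lem:limit}. Near each of them, $s_{\Pi_j}$ has exactly one critical point, which is a nondegenerate maximum. Compactness of $G$ gives the assertion.

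Fix such a $\delta$, and give a high point the weight $c(y)=s_\Pi(y)-\max s_\Pi+\delta$. By the implicit function theorem, high points move continuously with $\Pi$, and they appear or disappear only with weight zero. List the weights as $c_1\ge c_2\ge\cdots$, padded with zeros. These are continuous functions on $G$, with $c_1=\delta$ and $c_{p+1}=0$. Therefore $G$ is covered by the open sets
\[
U=\{c_1>c_3\},\qquad U_j=\{c_j>c_{j+1}\}\quad(3\le j\le p).
\]

Let $\omega$ be the Euler class of $T^*\Sp$. At a high point $y$, the map $f\mapsto df(y)$ is an orientation-preserving isomorphism $\Pi\to T^*_y\Sp$, by Lemma \ref{lem:max}. So on any space over $G$ carrying a continuous choice $y$ of high point,
\begin{equation}\label{eq:euler}
e=y^*\omega=-(-y)^*\omega.
\end{equation}
The second equality holds because the antipodal map has degree $-1$.

\textbf{Step 2: $e=0$ on $U_j$.}
The orderings $(y_1,\dots,y_j)$ of the $j$ heaviest points form a finite covering of $U_j$. On it $y_1\ne y_2$ everywhere, so $y_1$ is homotopic to $-y_2$. By \eqref{eq:euler}, $e=-e$ on the covering. Hence $e=0$ on $U_j$.

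\textbf{Step 3: $e^2=0$ on $U$.}
On $U$, one or two points have positive reduced weight $b(y)=\max\{c(y)-c_3,0\}$. Label these points by distinct signs, as $y_+$ and $y_-$. There are two labelings, whether there is one point or two. Locally, a labeling is determined by the sign of any one point that keeps positive reduced weight. So the labelings form a double covering $\widetilde U$ of $U$.

Let $\widetilde U_\pm$ be the open subset where $y_\pm$ exists. View $\Sp$ as the unit sphere in $\R^3$, and define $n:\widetilde U\to\Sp$ by
\[
n=\frac{b(y_+)y_+-b(y_-)y_-}{|b(y_+)y_+-b(y_-)y_-|},
\]
where a missing point contributes zero. The denominator is nonzero because $y_+\ne y_-$, and $n$ is continuous.

On $\widetilde U_+$, shrinking the second term to zero deforms $n$ to $y_+$. On $\widetilde U_-$, shrinking the first deforms $n$ to $-y_-$. By \eqref{eq:euler}, the class $e\mp n^*\omega$ vanishes on $\widetilde U_\pm$. Since $\omega^2=0$,
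\[
e^2=(e-n^*\omega)(e+n^*\omega)=0
\]
on $\widetilde U$, and hence on $U$. Steps 2 and 3 together give \eqref{eq:nil}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:sphere}]
By Lemma \ref{lem:limit}, $p=0$ implies $m\le1$. Take a counterexample with $p$ least; it has $m\ge p+2$. Every smooth operator with $\widehat p<p$ then satisfies $\widehat m\le\widehat p+2$. By Proposition \ref{prop:descent}, the counterexample has no degenerate global maximum. This contradicts Proposition \ref{prop:cup}.
\end{proof}

\begin{proof}[\bf Proof of the upper bound in Theorem \ref{thm:main}]
The operator $H_\Omega^{(\alpha,\beta)}-\lambda_k$ has type $(p,m_k)$ with $p\le k-1$. Proposition \ref{prop:transfer}(1) and Theorem \ref{thm:sphere} give $m_k\le\max\{k,3\}$.
\end{proof}

\section{A quadratic form on a cylindrical grid}\label{sec:graph}

From now on, $(p,m)$ is $(1,3)$, or $(n,n+1)$ with $n\ge2$.

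\begin{lemma}\label{lem:graph}
There is a finite connected planar graph, with edge weights $c_{ij}>0$ and vertex weights $v_i>0$, for which
\begin{equation}\label{eq:graph}
\sum_{\mathrm{edges}\ ij}c_{ij}(x_i-x_j)^2-\sum_iv_ix_i^2
\end{equation}
has type $(p,m)$, and the edge forms $(x_i-x_j)^2$ span all quadratic forms on its kernel.
\end{lemma}

\begin{proof}
The \emph{graph} of a quadratic form joins two variables when their product occurs in the form. We first find a form $Q$ of type $(p,m)$ with these two properties.
\begin{enumerate}
\item Its graph is connected and planar, and all mixed terms that occur have negative coefficients.
\item The squares of the variables and the products along edges span all quadratic forms on $\ker Q$.
\end{enumerate}
For $(1,3)$, take $Q=-(x_1+x_2+x_3+x_4)^2$. Steps 1 and 2 treat $(n,n+1)$.

\textbf{Step 1: the form.}
On $\R^{\mathbb Z/n}$, let $(Tx)_j=x_{j+1}$. Put $D_r=1-T$ for even $r$ and $D_r=1-T^{-1}$ for odd $r$. Then $D_r$ is the transpose of $D_{r-1}$, and $D_r\mathbf 1=0$. Fix an odd $\ell\ge n$. The variables are $b\in\R$ and $x^0,\dots,x^\ell,z\in\R^{\mathbb Z/n}$. With $x^{-1}=b\mathbf 1$, set
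\[
Q=\sum_{r=0}^{\ell-1}|x^{r+1}-x^{r-1}-D_rx^r|^2-\sum_j(z_j+x_j^\ell+x_{j+1}^{\ell-1})^2.
\]
The linear forms being squared, together with $b$ and $x^0$, are a system of coordinates. So $Q$ has type $(n,n+1)$, and $(b,x^0)$ are coordinates on its kernel.

Since $\langle x^{r-1},D_rx^r\rangle=\langle x^r,D_{r-1}x^{r-1}\rangle$, the cross terms in the first sum telescope. That sum equals
\[
\sum_{r=0}^{\ell-1}\bigl(|x^{r+1}-x^{r-1}|^2+|D_rx^r|^2\bigr)-2\sum_jx_j^\ell(x_j^{\ell-1}-x_{j+1}^{\ell-1}).
\]
Its only positive mixed terms are $2x_j^\ell x_{j+1}^{\ell-1}$, and the second sum in $Q$ cancels them. The edges of $Q$ are therefore
\[
x_j^{r-1}\sim x_j^{r+1},\quad x_j^r\sim x_{j+1}^r\quad(0\le r<\ell),\qquad
x_j^{\ell-1}\sim x_j^\ell\sim z_j\sim x_{j+1}^{\ell-1}.
\]
The last group is a cycle, which we draw as a circle. Place the levels $\ell-2,\ell-4,\dots,1$ on concentric circles inside it, with $b$ at the center. Draw the edges within level $\ell-1$ just outside it, and the levels $\ell-3,\dots,0$ farther out. For $n=2$, merge parallel edges. This proves (1).

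\textbf{Step 2: the spanning property.}
Write $\xi=x^0$. On the kernel, $x^r=\pi_r\xi$ for even $r$ and $x^r=\pi_r\xi+b\mathbf 1$ for odd $r$. Here the Laurent polynomials $\pi_r$ in $T$ are given by
\[
\pi_{-1}=0,\qquad\pi_0=1,\qquad\pi_{r+1}=\pi_{r-1}+D_r\pi_r.
\]
By induction, the extreme terms of $\pi_r$ are $\pm T^{-\lfloor r/2\rfloor}$ and $\pm T^{\lceil r/2\rceil}$, and $D_r\pi_r$ has the same extreme terms as $\pi_{r+1}$.

Let $\mathcal W$ be the span in (2). It contains $b^2$ and all $\xi_i^2$. Given $1\le i<i'\le n$, put $r=i'-i-1$. Some entry of $D_rx^r$ is a combination of $\xi_i,\dots,\xi_{i'}$ with extreme coefficients $\pm1$. Its square lies in $\mathcal W$, and equals $\pm2\xi_i\xi_{i'}$ plus products with a smaller gap between the indices. By induction on the gap, $\mathcal W$ contains every quadratic form in $\xi$.

Modulo these forms and $b^2$, the edge products $bx_j^1$ and $x_j^\ell x_j^{\ell-1}$ are $b(\xi_j-\xi_{j+1})$ and $b(\pi_{\ell-1}\xi)_j$. The coefficients of $\pi_{\ell-1}$ sum to $1$. So $\mathcal W$ contains every $b\xi_j$, and (2) follows.

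\textbf{Step 3: the weights.}
Let $M$ be the matrix of $Q$, and rename all variables $x_i$. By (1) and the Perron--Frobenius theorem, the least eigenvalue of $M$ has an eigenvector $h$ with positive entries. This eigenvalue is negative. Replacing $x_i$ by $h_ix_i$ brings $Q$ to the shape \eqref{eq:graph}, with $c_{ij}=-M_{ij}h_ih_j>0$ and $v_i=-h_i(Mh)_i>0$. Property (2) persists.

Finally, attach a pendant vertex $x_i'$ to each $x_i$, and replace $-v_ix_i^2$ by
\[
\frac{v_i}2(x_i'-x_i)^2-\frac{v_i}2x_i^2-\frac{v_i}4(x_i')^2=-v_ix_i^2+\frac{v_i}4(x_i'-2x_i)^2.
\]
The left side shows that the shape \eqref{eq:graph} is kept, and the right side shows that the type is kept. On the new kernel, $(x_i'-x_i)^2=x_i^2$. So by (2) the edge forms alone span.
\end{proof}

\section{Domains attaining the bound}\label{sec:domain}

\subsection{Neumann and Robin conditions}

\begin{proposition}\label{prop:robin}
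For every $\sigma\in\R$, there are a smooth bounded connected $\Omega$ and a number $\lambda$ such that $H_\Omega^{(1,\sigma)}-\lambda$ has type $(p,m)$.
\end{proposition}

\begin{proof}
\textbf{Step 1: the rooms.}
Draw the graph of Lemma \ref{lem:graph} with polygonal edges. From the interior of each edge $ij$, remove a straight segment of length $l_{ij}$. Thicken the tree left at vertex $i$ to a smooth Jordan domain $R_i$. We choose these rooms with disjoint closures, meeting the segments only at their endpoints, and with straight boundary perpendicular to the segments there. By taking thin arms and adjusting the size near each vertex, we make the areas $|R_i|$ proportional to the $v_i$. After multiplying \eqref{eq:graph} by a constant, $|R_i|=v_i$.

For positive edge weights $c'$, define $K_{c'}$ on $L^2(\R^2)$ by $K_{c'}g=\sum x_i\mathbf 1_{R_i}$, where
\begin{equation}\label{eq:discrete}
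\sum_{ij}c'_{ij}(x_i-x_j)(y_i-y_j)+\sum_iv_ix_iy_i=\sum_iy_i\int_{R_i}g\qquad\text{for all }y.
\end{equation}
This operator vanishes on the orthogonal complement of the $\mathbf 1_{R_i}$. On their span it is $(H+\eta+2)^{-1}$, where $H$ represents \eqref{eq:graph} and $\eta$ represents $\sum(c'_{ij}-c_{ij})(x_i-x_j)^2$. By Lemma \ref{lem:graph}, we can choose $c'(A)-c$ linear in $A$ and of size $O(\theta)$, with $P\eta P=\theta A$. For small $\theta>0$, formula \eqref{eq:expansion} shows that $(K_{c'(A)})$ is stable, with $\kappa=2$.

\textbf{Step 2: the tubes.}
Join the rooms by rectangles of width $\varepsilon l_{ij}c'_{ij}$ centered on the segments, and call the resulting domain $\Omega_{\varepsilon,c'}$. Let $K_{\varepsilon,c'}$ be its Neumann resolvent $(1-\varepsilon^{-1}\Delta)^{-1}$. We claim that $K_{\varepsilon,c'(A)}\to K_{c'(A)}$ uniformly on $\mathcal B$.

To apply \eqref{eq:test}, let $\varepsilon\to0$, let the weights tend to some $c'$, and let $g_\varepsilon\rightharpoonup g$. The solutions $f=f_\varepsilon$ satisfy
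\[
\varepsilon^{-1}\|\nabla f\|_2^2+\|f\|_2^2\le C.
\]
Along a subsequence, their means $x_i^\varepsilon$ on the rooms converge to numbers $x_i$. By Poincar\'e's inequality, $\|f-x_i^\varepsilon\|^2_{H^1(R_i)}=O(\varepsilon)$. If $\Gamma\subset\partial R_i$ is the mouth of a tube, the trace inequality gives
\[
\frac1{|\Gamma|}\int_\Gamma|f-x_i^\varepsilon|^2\le|\Gamma|^{-1/2}\|f-x_i^\varepsilon\|_{L^4(\partial R_i)}^2=O(\varepsilon^{1/2}).
\]
So the mean of $f$ on $\Gamma$ tends to $x_i$. Integrating along the tube shows that the integral of $f^2$ over it is at most $C(\int_\Gamma f^2+\|\nabla f\|_2^2)=O(\varepsilon)$. Hence $f\to\sum x_i\mathbf 1_{R_i}$ in $L^2$.

Test the equation with the function $\varphi$ that equals $y_i$ on $R_i$ and is affine along each tube. The tube $ij$ contributes to $\varepsilon^{-1}\int\nabla f\cdot\nabla\varphi$ exactly its weight times $y_i-y_j$ times the difference of the means of $f$ on its two mouths. In the limit we obtain \eqref{eq:discrete}, which proves the claim.

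\textbf{Step 3: smoothing and scaling.}
Fix a small $\varepsilon$. Round every corner with one smooth profile, scaled by a small $\rho\ge0$. The resulting domains $\Omega_{A,\rho}$ are uniformly Lipschitz, so they have uniformly bounded $H^1$ extension operators \cite{Ch}. Extending the solutions and passing to the limit in the weak equation, we see from \eqref{eq:test} that their Neumann resolvents are norm-continuous in $(A,\rho)$.

Fix a small $\rho>0$. The boundaries of $\Omega_A=\Omega_{A,\rho}$ now form a smooth compact family. So the same argument, with the trace theorem, shows that
\[
\bigl(1+\varepsilon^{-1}H_{\Omega_A}^{(1,b)}\bigr)^{-1}
\]
is nonnegative and norm-continuous in $(A,b)$ for small $|b|$. By Lemma \ref{lem:brouwer}, for each small $b$ there is an $A$ such that $H_{\Omega_A}^{(1,b)}-\varepsilon$ has type $(p,m)$.

Take $b=r\sigma$ with $r>0$ small, and put $\Omega=r\Omega_A$. Then $H_\Omega^{(1,\sigma)}$ is unitarily equivalent to $r^{-2}H_{\Omega_A}^{(1,b)}$, so $\lambda=\varepsilon/r^2$ works.
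\end{proof}

\subsection{The Dirichlet condition}

\begin{proposition}\label{prop:dirichlet}
There are a disk $\Omega$ with finitely many disjoint circular holes and a number $\lambda$ such that $H_\Omega^{(0,1)}-\lambda$ has type $(p,m)$.
\end{proposition}

\begin{proof}
Apply Proposition \ref{prop:transfer}(1) to the Neumann example of Proposition \ref{prop:robin}. We get a smooth Dirichlet operator $-\Delta+V$ of type $(p,m)$ on a disk $\mathbb B$. For large $\kappa$, Lemma \ref{lem:stable} gives a stable family $(-\Delta+W_A)^{-1}$, where $W_A=V+\eta_A+\kappa\ge1$.

Consider the closed squares of a grid of side $\delta$ that lie in $\mathbb B$. At the center $z$ of each, remove the closed disk of radius
\[
r_z=\frac\delta4\exp\Bigl(-\frac{2\pi}{\delta^2W_A(z)}\Bigr),
\]
and call the result $\Omega_{\delta,A}$. For fixed $\delta$, the radii are positive and continuous in $A$. So the inverse $K_{\delta,A}$ of the Dirichlet Laplacian is norm-continuous in $A$, by \eqref{eq:test}. By Lemma \ref{lem:brouwer}, the proposition holds with $\lambda=\kappa$ once we show that $K_{\delta,A}\to(-\Delta+W_A)^{-1}$ uniformly on $\mathcal B$.

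Let $\delta\to0$, $A_\delta\to A$ and $g_\delta\rightharpoonup g$. The functions $f_\delta=K_{\delta,A_\delta}g_\delta$ are bounded in $H_0^1(\mathbb B)$. Along a subsequence, they converge to some $f$ weakly in $H_0^1$ and strongly in $L^2$.

Let $\chi$ be $0$ on the holes, $1$ outside the disks $B(z,\delta/4)$, and harmonic on the annuli between. On each annulus, its energy and its total flux both equal $\delta^2W_{A_\delta}(z)$. Thus $\chi$ is bounded in $H^1$. Poincar\'e's inequality on the squares gives $\chi\to1$ in $L^2$, and so $\nabla\chi\rightharpoonup0$. For $\varphi\in C_c^\infty(\mathbb B)$, testing with $\chi\varphi$ gives
\[
\int\chi\nabla f_\delta\cdot\nabla\varphi+\int\nabla(f_\delta\varphi)\cdot\nabla\chi-\int f_\delta\nabla\varphi\cdot\nabla\chi=\int g_\delta\chi\varphi.
\]
The third integral tends to zero. By Green's formula, the second equals $\sum_z\delta^2W_{A_\delta}(z)\mu_z$, where $\mu_z$ is the mean of $f_\delta\varphi$ on $\partial B(z,\delta/4)$.

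By the trace and Poincar\'e inequalities, $\mu_z$ differs from the mean over its square $Q_z$ by at most $C\|\nabla(f_\delta\varphi)\|_{L^2(Q_z)}$. The total error is $O(\delta)$, by Cauchy--Schwarz. So the second integral tends to $\int W_Af\varphi$. Hence $(-\Delta+W_A)f=g$, and \eqref{eq:test} gives the required convergence.
\end{proof}

\begin{proof}[\bf Proof of sharpness in Theorem \ref{thm:main}]
Take $(p,m)=(1,3)$ for $k=2$, and $(p,m)=(k-1,k)$ for $k\ge3$. Apply Proposition \ref{prop:dirichlet} if $\alpha=0$, and Proposition \ref{prop:robin} with $\sigma=\beta/\alpha$ otherwise. The resulting smooth domain has $\lambda_{k-1}<\lambda_k$ and $m_k=\max\{k,3\}$.
\end{proof}

\subsection*{AI use declaration}
This paper was written by an AI system.

\end{document}
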